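\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\DeclareMathOperator{\rad}{rad}

\title{On the Complexity of Broadcast Domination:\\ A Near-Cubic Algorithm and a Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{dominating broadcast} covers the vertices of a graph by balls of positive integer radii, and its cost is the sum of the radii. The \textsc{Broadcast Domination} problem asks for a dominating broadcast of minimum cost. Its integer programming dual, \textsc{Multipacking}, was recently shown to be NP-complete.

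Heggernes and Lokshtanov [\textit{Discrete Mathematics} 2006] solved \textsc{Broadcast Domination} on $n$-vertex graphs in $O(n^6)$ time. This bound stood for twenty years, until Papadopoulos lowered it to $O(n^5)$ in 2026.

We give a deterministic combinatorial algorithm that runs in $O(n^3\log^2 n)$ time on every graph. We also show that deciding whether the optimum is at most $4$ is as hard as detecting a triangle. Under the Boolean matrix multiplication hypothesis, the exponent $3$ is therefore optimal for combinatorial algorithms. The algorithm finds a shortest cycle in a digraph with only $O(n^2)$ arcs. Its main ingredient is a rigidity property of the balls in an optimal solution, which yields $O(n\log^2 n)$ nodes of this digraph, one of which lies on a shortest cycle.
\end{abstract}

\noindent\textbf{Keywords:} Broadcast domination, Multipacking, Graph algorithms, Fine-grained complexity

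\section{Introduction}\label{sec:intro}

Broadcast domination, introduced by Erwin~\cite{erwin}, is a form of domination in which a vertex may dominate at any range and pays in proportion to that range.

Let $G=(V,E)$ be a connected graph with $n\ge 2$ vertices, distance function $d$ and radius $\rad(G)$. We write $N_r[v]=\{u\in V:d(u,v)\le r\}$. A \emph{dominating broadcast} is a function $f:V\to\{0,1,2,\dots\}$ such that the sets $N_{f(v)}[v]$ with $f(v)>0$ cover $V$. Its \emph{cost} is $\sum_v f(v)$. The least possible cost is the \emph{broadcast domination number} $\gamma_b(G)$, and a dominating broadcast of this cost is \emph{optimal}. A single central vertex shows that $\gamma_b(G)\le\rad(G)$. A disconnected graph can be handled one component at a time.

\medskip
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule}
\textsc{Broadcast Domination} problem
\begin{itemize}
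\item \textbf{Input:} A connected undirected graph $G$ and an integer $k$.
\item \textbf{Question:} Is $\gamma_b(G)\le k$?
\end{itemize}
\end{minipage}}
\medskip

The dual integer program asks for a largest \emph{multipacking}, that is, a vertex set with at most $r$ elements in each ball of radius $r\ge1$~\cite{bmt}. Das, Islam and Lokshtanov~\cite{dil} settled the complexity of the dual by proving that \textsc{Multipacking} is NP-complete. The primal problem is in P, and the corresponding question is the exponent of its running time.

Blair, Heggernes, Horton and Manne~\cite{bhhm} gave polynomial-time algorithms for interval graphs, series-parallel graphs and trees. Linear time suffices on trees~\cite{ddh} and block graphs~\cite{hs}, and cubic time suffices on strongly chordal graphs~\cite{bmy}.

On general graphs the problem was suspected to be NP-hard, until Heggernes and Lokshtanov~\cite{hl} solved it in $O(n^6)$ time. They proved that some optimal solution consists of disjoint balls arranged in a path or a cycle. Their algorithm deletes each of the $O(n^2)$ balls in turn and solves the path case on the rest of the graph in $O(n^4)$ time. Papadopoulos~\cite{pap} recently solved the path case in $O(n^3)$ time by one shortest-path computation on oriented balls. This gives $O(n^5)$ time overall and confirms a conjecture attributed to Heggernes and S{\ae}ther~\cite{hs}. To our knowledge it is the best previous bound.

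\medskip
\noindent\textbf{Our Contributions.}
Our main result brings the running time on general graphs down to nearly cubic.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that computes an optimal dominating broadcast of a connected $n$-vertex graph in $O(n^3\log^2 n)$ time.
\end{theorem}

The algorithm is combinatorial: it uses only graph searches and sorting. A short reduction shows that its exponent is the best one can expect from such an algorithm.

\begin{theorem}\label{thm:lower}
Given an $n$-vertex graph $H$, one can construct in $O(n^2)$ time a connected graph $G$ with $O(n)$ vertices such that $\gamma_b(G)\le4$ if and only if $H$ has a triangle. Hence, unless the BMM hypothesis\footnote{The \emph{Boolean matrix multiplication (BMM) hypothesis} says that no combinatorial algorithm multiplies two $n\times n$ Boolean matrices in $O(n^{3-\varepsilon})$ time for a fixed $\varepsilon>0$. As usual, ``combinatorial'' informally excludes fast algebraic matrix multiplication. See~\cite{clw} for a recent bound of $n^3/2^{\Omega(\sqrt{\log n})}$.} fails, no combinatorial algorithm solves \textsc{Broadcast Domination} in $O(n^{3-\varepsilon})$ time for any $\varepsilon>0$, even for $k=4$.
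\end{theorem}

The proof of Theorem~\ref{thm:main} starts from the path-or-cycle theorem of~\cite{hl} and, like~\cite{pap}, treats balls as oriented objects. Two new facts replace the deletion of every ball.

First, a ball in a cyclic solution need not separate the graph, so it is unclear how its boundary is divided between its two neighbors. We show that the two parts remain disconnected in a thick annulus around the ball. This leaves only $O(n^2)$ divisions over all balls together. The whole problem then becomes a shortest-cycle problem in one digraph with $O(n^2)$ arcs, whose nodes represent cuts between adjacent balls.

Second, we cannot afford a search from every node of this digraph. We show that the smallest ball of a cyclic solution either has bounded radius or satisfies three local conditions, which we call \emph{rigidity}. If two similar rigid balls have crossing cuts at one end, then they have the same cut at the other end. It follows that $O(n\log^2n)$ nodes meet all rigid arcs.

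\medskip
\noindent\textbf{Organisation:} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:structure} studies optimal solutions. Section~\ref{sec:digraph} builds the digraph and derives an $O(n^4)$ bound. Sections~\ref{sec:cubic} and~\ref{sec:lower} prove Theorems~\ref{thm:main} and~\ref{thm:lower}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

A \emph{geodesic} is a shortest path. For $X,Y\subseteq V$, let $d(X,Y)$ be the least distance between a vertex of $X$ and a vertex of $Y$, and let $N(X)$ be the set of vertices with a neighbor in $X$. All distances are taken in $G$. We compute them at the start in $O(n^3)$ time.

A \emph{ball} is a pair $B=(b,\beta)$ with $b\in V$ and an integer $1\le\beta\le\rad(G)$. We also write $B$ for the set $N_\beta[b]$. A \emph{cover} is a family of balls with union $V$, and its cost is the sum of their radii. Keeping the largest ball at each center turns a cover into a dominating broadcast, so $\gamma_b(G)$ is the least cost of a cover. A cover is \emph{reduced} if it has minimum cost and, subject to this, as few balls as possible.

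Fix a ball $B=(b,\beta)$. The \emph{depth} of a vertex $z$ is
\[
h_B(z)=d(b,z)-\beta-1 .
\]
Thus $B$ is the set of vertices of negative depth. The \emph{boundary} $\partial B$ is the set of vertices of depth $0$. For a fixed center, the boundaries for different radii are disjoint, so
\begin{equation}\label{eq:sum}
\sum_{B}|\partial B|\le n^2 .
\end{equation}
For $t\ge0$, the \emph{annulus} $H_B(t)$ is the subgraph induced by the vertices of depths $0,1,\dots,t$. The \emph{shadow} of a vertex $z\notin B$ is the nonempty set
\[
\pi_B(z)=\{x\in\partial B: d(x,z)=h_B(z)\}.
\]
A geodesic from $x\in\pi_B(z)$ to $z$ passes through the depths $0,1,\dots,h_B(z)$ in order. In particular, it lies in $H_B(h_B(z))$.

Finally, the \emph{reach} of $B$ from a vertex $z$ is $d(z,b)+\beta$. Every vertex of $B$ is within this distance of $z$.

\section{Structure of reduced covers}\label{sec:structure}

The following lemma expresses that several balls of a reduced cover cannot be merged into one.

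\begin{lemma}\label{lem:merge}
Let $B_1,\dots,B_q$, with $q\ge2$, be distinct balls of a reduced cover, and let $R$ be the sum of their radii. For every vertex $z$, two of these balls have reaches from $z$ that sum to more than $2R$.
\end{lemma}

\begin{proof}
Let the reaches be $e_1\ge\dots\ge e_q$, and suppose that $e_1+e_2\le2R$. Put $p=\max\{0,e_1-R\}$, and let $b_1$ be the center of $B_1$. The radius of $B_1$ is at most $R$, so $p\le d(z,b_1)$. Let $w$ be the vertex at distance $p$ from $z$ on a geodesic to $b_1$. From $w$, the reach of $B_1$ is $e_1-p\le R$, and every other reach is at most $e_2+p\le R$. Hence $(w,R)$ can replace all $q$ balls at the same cost, a contradiction.
\end{proof}

Two disjoint balls are \emph{neighbors} if an edge joins them. The first two sentences of the next lemma are due to Dunbar et al.~\cite{dunbar} and to Heggernes and Lokshtanov~\cite{hl}, respectively. We include the short proof.

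\begin{lemma}\label{lem:hl}
The balls of a reduced cover are pairwise disjoint. The neighbor relation on them forms a path or a cycle. If $A=(a,\alpha)$ is a neighbor of $B$, then $h_B(a)=\alpha$ and $\partial B\cap A=\pi_B(a)$.
\end{lemma}

\begin{proof}
From a common vertex of two balls, each has reach at most twice its radius. This contradicts Lemma~\ref{lem:merge}, so the balls are disjoint.

Let $A$ be a neighbor of $B=(b,\beta)$. Disjointness gives $d(a,b)\ge\alpha+\beta+1$, and an edge between the balls gives equality. Thus $h_B(a)=\alpha$. Every $x\in\partial B$ then has $d(x,a)\ge\alpha$, so $x\in A$ exactly when $x\in\pi_B(a)$.

Suppose that $B$ has three neighbors, with radii $r_1,r_2,r_3$. The reaches of these four balls from $b$ are $\beta$ and $\beta+1+2r_i$ for $i=1,2,3$. Any two of them sum to at most $2(\beta+r_1+r_2+r_3)$, contradicting Lemma~\ref{lem:merge}. So each ball has at most two neighbors. Since $G$ is connected, the balls form a path or a cycle.
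\end{proof}

Call a vertex $c$ of depth $\lambda=h_B(c)\ge1$ a \emph{gate} of $B$ if no path in $H_B(2\lambda-2)$ joins $\pi_B(c)$ to $\partial B\setminus\pi_B(c)$. This definition does not refer to a cover.

\begin{lemma}\label{lem:gate}
Let $B=(b,\beta)$ be a ball of a reduced cover with two neighbors $A=(a,\alpha)$ and $C=(c,\lambda)$, where $\alpha\ge\lambda$. Then $c$ is a gate of $B$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:hl}, a path $P$ in $H_B(2\lambda-2)$ joins $A$ to $C$. Since $P$ avoids $B$, the cover forms a cycle and $P$ meets every ball other than $B$. Each vertex of $P$ is within distance $\beta+2\lambda-1$ of $b$. Let $R$ be the cost of the cover.

\smallskip
\noindent\textbf{Case 1:} \emph{The cover has three balls.}
Then $P$ has an edge between $A$ and $C$. From its end in $A$, the reaches of $A$, $B$ and $C$ are at most
\[
2\alpha,\qquad 2\beta+2\lambda-1,\qquad 2\lambda+1 .
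\]
As $\lambda\le\alpha$, any two of these sum to at most $2(\alpha+\beta+\lambda)=2R$.

\smallskip
\noindent\textbf{Case 2:} \emph{The cover has at least four balls.}
Consider reaches from $b$. The ball $B$ has the smallest reach, so it suffices to check pairs of the other balls. The reaches of $A$ and $C$ are $\beta+1+2\alpha$ and $\beta+1+2\lambda$, with sum $2(\alpha+\beta+\lambda+1)\le2R$. Any further ball, say of radius $r$, meets $P$ and so has reach at most $\beta+2\lambda-1+2r$. Together with $A$ or $C$ it gives at most $2(\alpha+\beta+\lambda+r)\le2R$. Two further balls, of radii $r$ and $r'$, give at most $2(\beta+2\lambda+r+r')\le2R$.

\smallskip
Both cases contradict Lemma~\ref{lem:merge}.
\end{proof}

\section{A digraph with quadratically many arcs}\label{sec:digraph}

A \emph{split} of a ball $B$ is an ordered pair $(X,Y)$ of disjoint sets with union $\partial B$ such that
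\begin{itemize}
\item each of $X$ and $Y$ is empty or a shadow, and
\item if both are nonempty, then at least one of them is the shadow of a gate.
\end{itemize}
We define a weighted digraph $D$, with loops and parallel arcs allowed. For each ball $B=(b,\beta)$ and each split $(X,Y)$ of $B$, it has an arc $(B,X,Y)$ of weight $\beta$ with
\[
\text{tail }\ (X,\ N(X)\cap B)\qquad\text{and}\qquad\text{head }\ (N(Y)\cap B,\ Y).
\]
We call it an arc of $B$. The nodes of $D$ are the pairs of sets that occur as tails or heads.

\begin{lemma}\label{lem:walks}
The digraph $D$ has the following properties.
\begin{enumerate}
\item[(i)] The balls of every nonempty closed walk form a cover.
\item[(ii)] Suppose that $G-B$ is connected. Take a walk from the head of an arc $(B,X,Y)$ with $Y\ne\emptyset$ to the tail of any arc of $B$. Its balls, together with $B$, form a cover.
\item[(iii)] A reduced cover, traversed in either direction, gives a closed walk of weight $\gamma_b(G)$. If the cover forms a path, this walk visits $(\emptyset,\emptyset)$.
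\end{enumerate}
\end{lemma}

\begin{proof}
If the head of $(B,X,Y)$ is the tail of $(B',X',Y')$, then $Y\subseteq B'$ and $X'\subseteq B$. So the boundary of each ball in a closed walk lies in the preceding and following balls. The union $U$ of the balls therefore satisfies $N(U)\subseteq U$, and hence $U=V$. This proves (i).

In (ii), the second coordinate of the first node is the nonempty set $Y$ outside $B$, while that of the last node lies inside $B$. So the walk has at least one arc. The union $U$ of its balls contains $Y$ and satisfies $N(U)\subseteq U\cup B$. Since $G-B$ is connected, $U\supseteq V\setminus B$.

For (iii), assign to each ball $B$ the intersections $X$ and $Y$ of $\partial B$ with its predecessor and its successor. Use the empty set where one of these does not exist. By Lemmas~\ref{lem:hl} and~\ref{lem:gate}, $(X,Y)$ is a split. If $C$ follows $B$, then the head of the arc of $B$ and the tail of the arc of $C$ both equal $(N(C)\cap B,\ N(B)\cap C)$. For a path, the first tail and the last head are both $(\emptyset,\emptyset)$.
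\end{proof}

\begin{lemma}\label{lem:build}
The digraph $D$ has $O(n^2)$ arcs. It can be constructed, together with all gates of all balls, in $O(n^3)$ time.
\end{lemma}

\begin{proof}
Fix a ball $B$ and omit the subscript $B$. Let $\mathcal P_t$ be the partition of $\partial B$ given by the components of $H(t)$. These partitions become coarser as $t$ grows, so together they have at most $2|\partial B|$ distinct blocks.

A vertex $c$ of depth $\lambda\ge1$ is a gate exactly when $\pi(c)$ is a union of blocks of $\mathcal P_{2\lambda-2}$. If $\lambda\ge2$, the geodesics from $\pi(c)$ to $c$ lie in $H(2\lambda-2)$, so the shadow of such a gate is a single block. Hence the number of distinct shadows of gates is at most $2|\partial B|$ plus the number of vertices of depth $1$. Each of these shadows gives at most two splits, and at most two splits have an empty part. Summing over the radii gives $O(n)$ arcs per center.

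To compute the partitions without scanning the edges of $G$, define for $z\notin B$
\[
\pi^+(z)=\{x\in\partial B:d(x,z)\le h(z)+1\}.
\]

\begin{claim}
$\mathcal P_t$ is the finest partition of $\partial B$ in which every set $\pi^+(z)$ with $0\le h(z)\le t$ lies inside one block.
\end{claim}

\begin{claimproof}
A geodesic from $z$ to $x\in\pi^+(z)$ avoids $B$, since otherwise its length would be at least $h(z)+2$. Its vertices other than $z$ are within distance $h(z)$ of $x$, so it lies in $H(h(z))$. Thus $\pi^+(z)$ lies in one block of $\mathcal P_t$.

Conversely, let $zz'$ be an edge of $H(t)$ with $h(z)\le h(z')$. Then $\pi^+(z)$ and $\pi^+(z')$ both contain the nonempty set $\pi(z)$. Also $x\in\pi^+(x)$ for $x\in\partial B$. So a path in $H(t)$ between two boundary vertices links them by a sequence of intersecting sets $\pi^+(z)$.
\end{claimproof}

Process the vertices $z\notin B$ by increasing depth. For each, compute $\pi(z)$ and $\pi^+(z)$ from the distance table, and merge the blocks that meet $\pi^+(z)$ by relabeling $\partial B$. This takes $O(|\partial B|)$ time per vertex. Store $\mathcal P_t$ for $t\le n$; the partition does not change afterwards. Each vertex can now be tested for being a gate in $O(|\partial B|)$ time. Next, radix sort the characteristic vectors of the empty set, of all shadows, and of their complements in $\partial B$. This removes repetitions and identifies the splits. The time for $B$ is $O(n(|\partial B|+1))$, which sums to $O(n^3)$ by~\eqref{eq:sum}.

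For every $z\notin B$ we have
\[
N(\pi(z))\cap B=\{u\in B:d(u,z)=h(z)+1\}.
\]
So the tail and head of an arc can be written as bit vectors of length $2n$ in $O(n)$ time. A final radix sort of these $O(n^2)$ vectors gives equal nodes the same integer name in $O(n^3)$ time.
\end{proof}

The weights in $D$ are positive integers, and walks of weight greater than $\rad(G)$ can be ignored. With a bucket queue~\cite{dial}, a shortest-path search from a node or a set of nodes therefore takes $O(n^2)$ time. The same time suffices to find a lightest cycle through a given node. By Lemma~\ref{lem:walks}(i) and (iii), searching from every node already gives the following.

\begin{proposition}
An optimal dominating broadcast can be computed in $O(n^4)$ time.
\end{proposition}

\section{Near-cubic algorithm (Proof of Theorem~\ref{thm:main})}\label{sec:cubic}

We now reduce the number of searches from $O(n^2)$ to $O(n\log^2n)$.

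\subsection{Rigid arcs}

An arc $(B,X,Y)$ with $B=(b,\beta)$ is \emph{rigid} if $\beta\ge100$, both $X$ and $Y$ are nonempty, and
\begin{enumerate}
\item[(R1)] $Y$ is the shadow of a gate of depth at least $\beta$;
\item[(R2)] $d(X,Y)\ge2\beta+1$;
\item[(R3)] every $y\in Y$ is at distance $2\beta+1$ from some vertex of $B$.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
Suppose that a reduced cover forms a cycle, and that a ball $B=(b,\beta)$ of smallest radius in it has $\beta\ge100$. Let $A=(a,\alpha)$ and $C=(c,\lambda)$ be the neighbors of $B$, where $\alpha\ge\lambda$. Then the arc $(B,X,Y)$ with $X=\partial B\cap A$ and $Y=\partial B\cap C$ is rigid.
\end{lemma}

\begin{proof}
Property (R1) follows from Lemmas~\ref{lem:hl} and~\ref{lem:gate}, as $\lambda\ge\beta$.

If (R2) fails, some vertex $w$ is within distance $\beta$ of a vertex $x\in X$ and of a vertex $y\in Y$. Then $h_B(w)\le\beta$. If equality held, then $x,y\in\pi_B(w)$, and $x$ would be joined to $y$ in $H_B(\beta)\subseteq H_B(2\lambda-2)$. This is impossible because $c$ is a gate. Hence $d(w,b)\le2\beta$. The reaches of $A,B,C$ from $w$ are then at most $2\alpha+\beta$, $3\beta$ and $2\lambda+\beta$. Any two of these sum to at most $2(\alpha+\beta+\lambda)$, contradicting Lemma~\ref{lem:merge}.

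If (R3) fails at $y\in Y$, then $B\subseteq N_{2\beta}[y]$. Take $w$ on a geodesic from $y$ to $c$ with $d(w,y)=\lambda-\beta$ and $d(w,c)=\beta$. The ball $(w,\beta+\lambda)$ contains both $B$ and $C$, so the cover is not reduced.
\end{proof}

\subsection{Few nodes meet all rigid arcs}

\begin{lemma}\label{lem:count}
Let $M$ be a set of rigid arcs with pairwise distinct tails and pairwise distinct heads. Then $|M|=O(n\log^2n)$.
\end{lemma}

\begin{proof}
Write an arc $i\in M$ as $(B_i,X_i,Y_i)$ with $B_i=(b_i,\beta_i)$. Fix a gate $c_i$ of depth $\lambda_i\ge\beta_i$ whose shadow is $Y_i$. Put
\[
h_i=h_{B_i},\qquad H_i=H_{B_i}(2\lambda_i-2),\qquad Q_i=N(Y_i)\cap B_i .
\]
The head of $i$ is $(Q_i,Y_i)$, and no path in $H_i$ joins $X_i$ to $Y_i$.

Let $s\ge1$ be the largest power of two with $100s\le\beta_i$, and let $K=s\lfloor\beta_i/s\rfloor$. The \emph{class} of $i$ is the triple $(s,K,\lfloor\log_{3/2}\lambda_i\rfloor)$. Since $100\le K/s<200$, there are $O(\log^2n)$ classes. We show that each class contains at most $2n$ arcs. To do so, we assign a witness vertex to every arc so that no vertex is used three times.

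From now on, all arcs belong to one class. Thus, for all $i$ and $j$,
\[
100s\le K\le\beta_i\le K+s-1,\qquad K\le\lambda_j<\tfrac32\lambda_i .
\]
Put $\Delta=21s$, and note that $9\Delta<2K$. Call $i$ and $j$ \emph{close} if $d(b_i,b_j)\le20s$. Close arcs satisfy
\begin{equation}\label{eq:close}
|h_i(z)-h_j(z)|\le\Delta\qquad\text{for all }z\in V .
\end{equation}
In particular, $b_i\in B_j$ and $c_i\notin B_j$. We will use the following observation several times.

\begin{itemize}
\item[$(*)$] Let $i,j$ be close and let $u\in(B_i\cup\partial B_i)\setminus B_j$. On any geodesic from $b_i$ to $u$, the first vertex $w$ outside $B_j$ lies in $\partial B_j$, and $d(w,u)\le\Delta$.
\end{itemize}
Indeed, $d(w,u)=h_i(u)-h_i(w)$, where $h_i(u)\le0$ and $h_i(w)\ge-\Delta$ by~\eqref{eq:close}.

\begin{claim}\label{cl:dichotomy}
If $i$ and $j$ are close, then either every vertex of $Y_j$ is within distance $3\Delta$ of $Y_i$, or every vertex of $Y_j$ is within distance $3\Delta$ of $X_i$.
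\end{claim}

\begin{claimproof}
Let $y\in Y_j$. On a geodesic from $y$ to $c_j$, let $z$ be the vertex at distance $\Delta$ from $y$. From $z$ to $c_j$, the values of $h_j$ lie in $[\Delta,\lambda_j]$, so those of $h_i$ lie in $[0,\lambda_j+\Delta]$. Moreover,
\[
\lambda_j+\Delta<\tfrac32\lambda_i+21s\le2\lambda_i-2 .
\]
Hence $z$ and $c_j$ lie in the same component $\Omega$ of $H_i$. Any $x\in\pi_{B_i}(z)$ also lies in $\Omega$, and $d(y,x)\le\Delta+h_i(z)\le3\Delta$. The component $\Omega$ does not depend on $y$, and it meets only one of $X_i$ and $Y_i$.
\end{claimproof}

Call two close arcs $i,j$ \emph{aligned} if $d(Y_i,Y_j)\le3\Delta$, and \emph{opposed} otherwise. By (R2), $d(X_i,Y_i)>9\Delta$. So the first alternative of Claim~\ref{cl:dichotomy} holds for aligned arcs and the second for opposed arcs. It follows that
\begin{align}
d(X_i,Y_j)>6\Delta\ \text{ and }\ d(X_j,Y_i)>6\Delta&\qquad\text{if $i,j$ are aligned},\label{eq:aligned}\\
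d(Y_i,Y_j)>6\Delta&\qquad\text{if $i,j$ are opposed}.\label{eq:opposed}
\end{align}
If $j$ and $k$ are both aligned with $i$, then any vertex of $Y_i$ is within distance $3\Delta$ of both $Y_j$ and $Y_k$. By~\eqref{eq:opposed}, $j$ and $k$ are then aligned, provided that they are close.

The next claim is the key step. It says that the heads of aligned arcs do not cross.

\begin{claim}\label{cl:cross}
If $i\ne j$ are aligned, then $Y_i\cap B_j=\emptyset$ or $Y_j\cap B_i=\emptyset$.
\end{claim}

\begin{claimproof}
Suppose that both sets are nonempty, so that $d(b_j,Y_i)\le\beta_j$ and $d(b_i,Y_j)\le\beta_i$. By symmetry, assume that $e=\beta_i-\beta_j\ge0$. Property (R2), applied to $i$ and to $j$, gives
\begin{equation}\label{eq:far}
d(b_j,X_i)\ge\beta_j+1+2e,\qquad d(b_i,X_j)\ge\beta_i+1-2e .
\end{equation}
In particular, $X_i\cap B_j=\emptyset$. Take any $x\in X_i$ and any geodesic from $b_i$ to $x$. Let $w$ be its first vertex outside $B_j$. By $(*)$ and~\eqref{eq:aligned}, $w\in X_j$. The first inequality in~\eqref{eq:far} gives $d(w,x)\ge2e$, so $d(b_i,w)\le\beta_i+1-2e$. Applying (R2) to $j$ again, we obtain
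\begin{equation}\label{eq:Yfar}
d(b_i,Y_j)\ge2\beta_j+1-(\beta_i+1-2e)=\beta_i .
\end{equation}

Suppose that $e\ge1$. By~\eqref{eq:far} and~\eqref{eq:Yfar}, $d(b_i,\partial B_j)\ge\beta_i+1-2e$. A geodesic from $b_i$ to a vertex of $B_i\setminus B_j$ meets $\partial B_j$, and then has at most $2e-1$ edges left. Hence all of $B_i$ is within distance $\beta_j+2e$ of $b_j$. It is therefore within distance $2\beta_j+2e=2\beta_i$ of a vertex of $Y_i\cap B_j$. This contradicts (R3).

So $e=0$. Now~\eqref{eq:far} gives $d(b_i,w)\ge\beta_i+1$, and thus $w=x$ for every choice of $x$ and of the geodesic. This shows that $X_i\subseteq X_j$. It also shows that $N(X_i)\cap B_i\subseteq B_j$, since each vertex of this set is the penultimate vertex of such a geodesic. As $e=0$, the same holds with $i$ and $j$ exchanged. Hence $i$ and $j$ have the same tail, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:heads}
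If $i\ne j$ are aligned, then $Q_i\not\subseteq B_j$ or $Q_j\not\subseteq B_i$.
\end{claim}

\begin{claimproof}
Suppose that $Q_i\subseteq B_j$ and $Q_j\subseteq B_i$. Every vertex of $Y_i$ has a neighbor in $Q_i$, so~\eqref{eq:aligned} gives $Y_i\subseteq B_j\cup Y_j$. Likewise $Y_j\subseteq B_i\cup Y_i$. By Claim~\ref{cl:cross}, we may assume that $Y_i\cap B_j=\emptyset$. Then $Y_i\subseteq Y_j$.

Suppose that $y\in Y_j\cap B_i$. A geodesic from $y$ to $c_j$ meets $\partial B_i$ in a vertex $w\ne y$, and $1\le d(y,w)=h_j(w)\le\Delta$. By~\eqref{eq:aligned}, $w\in Y_i\subseteq Y_j$. This means that $h_j(w)=0$, which is false.

Thus $Y_i=Y_j$, and the two assumed inclusions give $Q_i=Q_j$. So $i$ and $j$ have the same head, a contradiction.
\end{claimproof}

Let $J_i$ be the set of arcs $j\ne i$ that are aligned with $i$ and satisfy $d(b_i,b_j)\le10s$ and $Q_i\not\subseteq B_j$.

\begin{claim}\label{cl:private}
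Some vertex $u_i\in Q_i$ lies in no ball $B_j$ with $j\in J_i$.
\end{claim}

\begin{claimproof}
Distinct arcs $j,k\in J_i$ are close, and hence aligned. By Claim~\ref{cl:cross}, we may assume that $Y_j\cap B_k=\emptyset$. Suppose that $u\in(Q_i\cap B_k)\setminus B_j$. By $(*)$, a geodesic from $b_k$ to $u$ contains a vertex $w\in\partial B_j\cap B_k$ with $d(w,Y_i)\le\Delta+1$. Since $i$ and $j$ are aligned, \eqref{eq:aligned} gives $w\in Y_j$, a contradiction. Hence $Q_i\cap B_k\subseteq Q_i\cap B_j$.

The sets $Q_i\cap B_j$ with $j\in J_i$ therefore form a chain of proper subsets of the nonempty set $Q_i$. Their union misses a vertex of $Q_i$.
\end{claimproof}

Put $L=K-4s$. Choose a neighbor $y_i\in Y_i$ of $u_i$, and a geodesic $P_i$ from $b_i$ to $c_i$ through $u_i$ and $y_i$. Such a geodesic exists because $Y_i$ is the shadow of $c_i$. The \emph{witness} $v_i$ is the vertex of $P_i$ that comes $L$ steps before $u_i$. Thus
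\[
d(b_i,v_i)=\beta_i-L<5s,\qquad d(v_i,u_i)=L,\qquad d(v_i,y_i)=L+1 .
\]

\begin{claim}\label{cl:witness}
No vertex is the witness of three arcs.
\end{claim}

\begin{claimproof}
Let $i\ne j$ have the same witness $v$. Then $d(b_i,b_j)\le10s$. If they were aligned, Claim~\ref{cl:heads} would let us assume that $j\in J_i$. But $d(b_j,u_i)\le(\beta_j-L)+L=\beta_j$, contrary to the choice of $u_i$. So $i$ and $j$ are opposed.

Put $T=K+4s$. For every $x\in X_i$, property (R2) and the triangle inequality give
\begin{equation}\label{eq:T}
T\le2\beta_i-L\le d(v,x)\le2\beta_i-L+1<T+2s .
\end{equation}
Let $z_j$ be the vertex of $P_j$ that comes $T$ steps after $v$. It exists and has depth $h_j(z_j)=8s-1$, since $8s-1\le\lambda_j$. Follow $P_j$ from $v\in B_i$ towards $c_j\notin B_i$, and let $w$ be the first vertex outside $B_i$. Then $d(w,y_j)=|h_j(w)|\le\Delta$, so $w\in X_i$ by~\eqref{eq:opposed}. By~\eqref{eq:T}, the vertex $w$ equals $z_j$ or comes fewer than $2s$ steps after it. Hence
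\begin{equation}\label{eq:z}
z_j\in B_i\cup\partial B_i\qquad\text{and}\qquad d(z_j,X_i)<2s .
\end{equation}

Now suppose that three arcs $1,2,3$ have witness $v$. By~\eqref{eq:z}, both $z_2$ and $z_3$ are within distance $\beta_1+1\le K+s$ of $b_1$, and $d(z_3,X_2)<2s$. Therefore
\[
d(z_2,X_2)<2K+4s .
\]
On the other hand, take a shortest path from $z_2$ to $X_2$ and consider its first vertex in $\partial B_2$. If this vertex is in $Y_2$, then by (R2) the path has length at least $(8s-1)+(2K+1)$. If it is in $X_2$, then the path must first reach depth $2\lambda_2-1$, because $z_2$ is joined to $Y_2$ in $H_2$. Its length is then at least $2(2\lambda_2-1)-(8s-1)\ge4K-8s-1$. Both lower bounds exceed $2K+4s$, a contradiction.
\end{claimproof}

By Claim~\ref{cl:witness}, each class has at most $2n$ arcs. The lemma follows.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:main} uses Lemma~\ref{lem:count} only through a greedy choice of $M$. It does not compute classes or witnesses. Balls of bounded radius are handled by trying each of them, as in~\cite{hl}.

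\begin{algorithm}[ht]
\caption{A minimum-cost cover of a connected graph $G$}\label{alg:main}
\begin{algorithmic}[1]
\State Construct $D$ and mark its rigid arcs.
\State Greedily choose a maximal set $M$ of rigid arcs with distinct tails and distinct heads.
\State Let $W$ consist of $(\emptyset,\emptyset)$ and all tails and heads of arcs of $M$.
\For{each node $w\in W$}
\State Find a lightest cycle through $w$, and record its balls.
\EndFor
\For{each ball $B$ of radius less than $100$ such that $G-B$ is connected}
\State Find a lightest walk from a head of an arc $(B,X,Y)$ with $Y\ne\emptyset$
\Statex \qquad\quad to a tail of an arc of $B$, and record its balls together with $B$.
\EndFor
\State \Return a recorded family of least cost.
\end{algorithmic}
\end{algorithm}

A search that finds no walk of weight at most $\rad(G)$ records nothing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
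Every recorded family is a cover, by Lemma~\ref{lem:walks}(i) and (ii). We show that one of them has cost at most $\gamma_b(G)$. Fix a reduced cover, and consider its closed walks from Lemma~\ref{lem:walks}(iii).

\smallskip
\noindent\textbf{Case 1:} \emph{The cover forms a path.} Its closed walk visits $(\emptyset,\emptyset)\in W$, so the first loop records a cover of cost at most $\gamma_b(G)$.

\smallskip
\noindent\textbf{Case 2:} \emph{The cover forms a cycle and has a ball $B$ of radius less than $100$.} The other balls are connected, partition $V\setminus B$ and form a path. So $G-B$ is connected. Deleting the arc of $B$ from the closed walk leaves a walk of the kind sought in the second loop.

\smallskip
\noindent\textbf{Case 3:} \emph{The cover forms a cycle and all its radii are at least $100$.} By Lemma~\ref{lem:rigid}, the closed walk in one of the two directions contains a rigid arc. Since $M$ is maximal, the tail or the head of this arc is in $W$. The first loop again succeeds.

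\smallskip
It remains to bound the running time. Lemma~\ref{lem:build} constructs $D$ in $O(n^3)$ time. To check (R1), keep for each shadow the largest depth of a gate that has it. To check (R2) for the arcs of a ball $B=(b,\beta)$, join two vertices of $\partial B$ when their distance is at most $2\beta$, and compute the components in $O(|\partial B|^2)$ time. Then (R2) holds exactly when $Y$ is a union of components. The vertices of $\partial B$ that satisfy the condition in (R3) are found in $O(n|\partial B|)$ time. After this, each arc is tested in $O(n)$ time. By~\eqref{eq:sum}, all rigid arcs are marked in $O(n^3)$ time.

The set $M$ is found in $O(n^2)$ time, and $|W|=O(n\log^2n)$ by Lemma~\ref{lem:count}. The second loop considers $O(n)$ balls. Each search and each connectivity test takes $O(n^2)$ time. The total is $O(n^3\log^2n)$.
\end{proof}

\section{Hardness of \textsc{Broadcast Domination} (Proof of Theorem~\ref{thm:lower})}\label{sec:lower}

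We first reduce the computation of the radius to \textsc{Broadcast Domination}. That pendant vertices force $\gamma_b$ to equal the radius is known from the study of radial graphs; see~\cite{herke}.

\begin{lemma}\label{lem:corona}
Let $F$ be a connected graph, and let $G$ be obtained by attaching two leaves to every vertex of $F$. Then $\gamma_b(G)=\rad(F)+1$.
\end{lemma}

\begin{proof}
Take a reduced cover of $G$. Let $v\in V(F)$, and let $B=(b,\beta)$ be the ball containing $v$. Any ball containing a leaf at $v$ also contains $v$. By disjointness, $B$ contains both leaves attached to $v$. One of them differs from $b$, so $d(b,v)\le\beta-1$, and $B$ contains all neighbors of $v$. As $F$ is connected, the cover has only one ball. Hence $\gamma_b(G)=\rad(G)=\rad(F)+1$.
\end{proof}

The remaining step is a layered construction in the style of Abboud, Grandoni and Vassilevska Williams~\cite{agv}.

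\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Attaching a leaf to each isolated vertex creates no triangle. So we may assume that $H$ has vertex set $\{1,\dots,n\}$ and no isolated vertex. Define $F$ on the vertices $a_i,b_i,c_i,a'_i,p_i,q_i$ for $1\le i\le n$ and four further vertices $x,x',x'',y$, with the following edges:
\begin{enumerate}
\item[(i)] $a_ib_j$, $b_ic_j$ and $c_ia'_j$ for each ordered pair $(i,j)$ with $ij\in E(H)$;
\item[(ii)] $a_ip_i$ and $q_ia'_i$ for all $i$, and $p_iq_j$ for all $i\ne j$;
\item[(iii)] $xx'$ and $x'x''$, and $xa_i$, $ya_i$, $yb_i$, $yp_i$ for all $i$.
\end{enumerate}
Give level $1$ to the vertices $b_i,p_i$, level $2$ to $c_i,q_i$, level $3$ to $a'_i$, and level $0$ to the rest. Each edge changes the level by at most one.

The only vertices within distance $3$ of $x''$ are $x,x',x''$ and the $a_i$. The first three have all their neighbors in level $0$, so they are at distance at least $4$ from level $3$. Thus only a vertex $a_i$ can have eccentricity at most $3$.

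The vertex $a_i$ reaches every vertex of levels $0,1,2$ within three steps, through $x$ or $y$. It reaches $a'_j$ for $j\ne i$ through $p_i$ and $q_j$. A path of length at most $3$ from $a_i$ to $a'_i$ must raise the level at every step, so it has the form $a_ib_jc_ka'_i$. Such a path exists exactly when $i$ lies in a triangle of $H$.

Hence $\rad(F)\le3$ if and only if $H$ has a triangle. Lemma~\ref{lem:corona} gives the required graph $G$. Finally, Vassilevska Williams and Williams~\cite{vww} proved that a combinatorial $O(n^{3-\varepsilon})$-time algorithm for triangle detection yields a combinatorial $O(n^{3-\varepsilon'})$-time algorithm for BMM, for some $\varepsilon'>0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under the BMM hypothesis, Theorems~\ref{thm:main} and~\ref{thm:lower} show that the exponent of \textsc{Broadcast Domination} for combinatorial algorithms is exactly $3$. The lower bound uses dense graphs, and it does not exclude a subcubic algebraic algorithm. This suggests three questions.
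\begin{enumerate}
\item Can fast matrix multiplication give a running time of $O(n^{3-\varepsilon})$, or even $n^{\omega+o(1)}$, where $\omega$ is the matrix multiplication exponent?
\item Can the problem be solved in $nm\log^{O(1)}n$ time on graphs with $m$ edges?
\item Can a combinatorial algorithm avoid the factor $\log^2n$?
\end{enumerate}

\end{document}
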